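\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm, array, hyperref}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Edge classes and the cohomology algebra of configuration spaces of two points on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~J.~Gonz\'alez and J.~Gonz\'alez used discrete Morse theory to determine the algebra $H^*(\Conf(K_m,2);R)$, where $K_m$ is the complete graph on $m$ vertices and $R$ is any commutative unital ring. We give a short elementary proof of their result, with explicit bases and all cup products. The proof uses one family of quadratic relations and a count of cells. We also recover their theorem that every higher topological complexity of $\Conf(K_m,2)$ is maximal for $m\geq4$.
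\end{abstract}

\section{Introduction}

For a graph $\Gamma$, the configuration space $\Conf(\Gamma,2)=\{(p,q)\in\Gamma\times\Gamma\colon p\neq q\}$ parametrizes the positions of two labeled agents that move on $\Gamma$ without colliding. Barnett and Farber~\cite{BF} studied it through its inclusion in $\Gamma\times\Gamma$, and obtained the rational cohomology algebra for planar graphs. For the complete graph $K_m$ with $m\geq5$, Farber and Hanbury~\cite[Proposition~21 and Corollary~23]{FH} proved that the inclusion is an isomorphism on $H_1$, and found the Betti numbers. They start from the known case of $K_5$ and add one edge at a time; see~\cite{Kar} for a recent homotopical refinement. The multiplicative structure is due to Gonz\'alez and Gonz\'alez~\cite{GG}. Their main result gives bases for $H^*(\Conf(K_m,2);R)$, for any commutative unital ring $R$, and rules expressing every product in those bases. From it they obtain all the higher topological complexities.

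The proof in~\cite{GG} constructs a discrete gradient field, follows its paths through thirteen diagrams, makes two changes of basis (with seven and sixteen cases), and imports the Betti numbers and the absence of torsion from~\cite{FH}. We prove the same result with none of these steps. Each edge of $K_m$ gives two classes of degree one, one for each agent, and classes of intersecting edges have zero product. Applied to the edges at a single vertex, this fact reduces the obvious generators of $H^2$ to a smaller list, so it bounds the rank of $H^2$ from above. Triangles in $K_m$ bound the rank of $H^1$ from below. The Euler characteristic shows that both bounds are sharp. Freeness, the bases, a presentation and the multiplication table all follow at once (Theorem~\ref{ring}).

Several ingredients have earlier sources. The cellular model is classical. That products of edge classes span $H^2$ is~\cite[Proposition~2.4]{BF} (see also the proof of~\cite[Theorem~2.3]{An}), and their vanishing on intersecting edges is dual to the description of 2-cycles in~\cite[Section~5]{BF}. The presentation alone could thus be extracted from~\cite{BF} and~\cite{FH}, though without a basis in degree two. Our basis in that degree is chosen to be the one in~\cite{GG}. The contribution here is the direct derivation of the multiplication table, together with the observation that the table makes any separate computation of homology unnecessary. Apart from textbook algebraic topology, the only result we quote is the standard estimate in Proposition~\ref{bounds}.

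Section~\ref{prelim} sets up the model and the edge classes. The algebra is computed in Section~\ref{cohomology}, and the topological complexities in Section~\ref{TCsec}. An appendix, not used elsewhere, gives a short proof of the basic properties of the algorithm in~\cite{GG}.

\section{Preliminaries}\label{prelim}

Throughout, $m\geq4$, the vertices of $K_m$ are $1,\ldots,m$, and $K_m$ is identified with its geometric realization.\footnote{For $m=2$ and $m=3$, the model $D$ below is a pair of points and a hexagon, respectively.}

\subsection{The cellular model}

Let $D\subset K_m\times K_m$ be the subcomplex formed by the cells $\sigma\times\tau$, where $\sigma$ and $\tau$ are disjoint closed simplices of $K_m$. Put
\[
N=\binom{m-1}{2}\binom{m-3}{2},
\]
the number of ordered pairs of disjoint edges that avoid the vertex $m$. The next lemma is well known; see~\cite{Hu, Ab} and~\cite[Section~1]{BF}.

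\begin{lemma}\label{model}
The complex $D$ is a strong deformation retract of $\Conf(K_m,2)$. It is connected, and
\begin{equation}\label{euler}
\chi(D)=N-2(m-1)(m-3).
\end{equation}
\end{lemma}

\begin{proof}
Regard points of $K_m$ as vectors of barycentric coordinates. For $p\neq q$, let $w$ be the coordinatewise minimum of $p$ and $q$. The sum $|w|$ of its coordinates is less than $1$. For $0\leq t\leq1$, set
\[
h_t(p,q)=\left(\frac{p-tw}{1-t|w|},\,\frac{q-tw}{1-t|w|}\right).
\]
Both entries lie in $K_m$, as supports do not grow, and their difference is a positive multiple of $p-q$. They have disjoint supports when $t=1$, and $w=0$ on $D$. So $h_t$ is the required deformation.

Two vertices $(i,k)$ and $(j,l)$ of $D$ are joined by the edge path $(i,k),(i,v),(j,v),(j,l)$, for any $v\notin\{i,j\}$. Finally, $D$ has $m(m-1)$ vertices, $m(m-1)(m-2)$ edges, and $\binom m2\binom{m-2}2=N+(m-1)(m-2)(m-3)$ squares, which gives~(\ref{euler}).
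\end{proof}

\begin{corollary}\label{four}
$\Conf(K_4,2)$ is homotopy equivalent to a wedge of seven circles.
\end{corollary}

\begin{proof}
An edge $e$ of $K_4$ is disjoint from just one edge $f$. Hence, for a vertex $v$ of $f$, the only square of $D$ containing $e\times v$ is $e\times f$. Collapsing each square from such a side leaves a connected graph of Euler characteristic $-6$.
\end{proof}

\subsection{Edge classes}

Coefficients are taken in a commutative unital ring $R$, and we identify $H^*(\Conf(K_m,2))$ with $H^*(D)$. For $i\neq j$, let $\xi_{ij}\in H^1(K_m)$ be the class of the cochain with value $1$ on the edge oriented from $i$ to $j$, and value $0$ on all other edges. The \emph{edge classes} $x_{ij},y_{ij}\in H^1(D)$ are the pullbacks of $\xi_{ij}$ under the first and the second projection, respectively.

\begin{lemma}\label{edges}
The products $x_{ac}y_{bd}$ span $H^2(D)$, and the following relations hold:
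\begin{gather}
x_{ji}=-x_{ij},\qquad y_{ji}=-y_{ij},\qquad \sum_{i\colon i\neq j}x_{ij}=\sum_{i\colon i\neq j}y_{ij}=0\quad\text{for each } j;\label{linear}\\
x_{ac}x_{bd}=y_{ac}y_{bd}=0;\label{same}\\
x_{ac}y_{bd}=0\quad\text{if }\{a,c\}\cap\{b,d\}\neq\varnothing.\label{meet}
\end{gather}
\end{lemma}

\begin{proof}
Clearly $\xi_{ji}=-\xi_{ij}$, and $\sum_i\xi_{ij}$ is represented by the coboundary of the cochain dual to the vertex $j$. This gives~(\ref{linear}), while~(\ref{same}) holds because $H^2(K_m)=0$. The product $x_{ac}y_{bd}$ is the restriction to $D$ of the cross product $\xi_{ac}\times\xi_{bd}$. Up to sign, the latter is represented by the cellular cochain dual to the square $[a,c]\times[b,d]$. If the two edges meet, this square is not in $D$, and~(\ref{meet}) follows. The duals of the other squares span all the 2-cochains of $D$.
\end{proof}

\section{Application to configuration spaces}\label{cohomology}

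Corollary~\ref{four} determines the cohomology algebra for $m=4$, so in this section $m\geq5$. Let $A$ be the exterior $R$-algebra on symbols $x_{ij}$ and $y_{ij}$ of degree one ($1\leq i,j\leq m$, $i\neq j$), modulo the relations (\ref{linear})--(\ref{meet}). Lemma~\ref{edges} provides a homomorphism of graded algebras
\[
\varphi\colon A\to H^*(D)
\]
which is onto in degree two.

\subsection{Cohomology bases}

\begin{definition}\label{bases}
Let $\mathcal B_1$ be the family of the $x_{ij}$ and the $y_{ij}$ with $i<j<m$. A \emph{monomial} is an expression $x_{ac}y_{bd}$ with $a<c<m$, $\,b<d<m$, and $a,b,c,d$ distinct. The monomials
\begin{equation}\label{exceptional}
x_{2c}y_{13}\ \ (c\geq4),\qquad x_{23}y_{14},\qquad x_{12}y_{3d}\ \ (d\geq4),\qquad x_{1c}y_{2d}\ \ (c,d\geq3)
\end{equation}
are called \emph{exceptional}, and $\mathcal B_2$ is the family of all other monomials.
\end{definition}

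There are $N$ monomials, of which $(m-4)+1+(m-4)+(m-3)(m-4)$ are exceptional. Thus
\[
|\mathcal B_1|=(m-1)(m-2)\qquad\text{and}\qquad|\mathcal B_2|=N-(m-1)(m-4)-1,
\]
and comparison with~(\ref{euler}) gives
\begin{equation}\label{count}
1-|\mathcal B_1|+|\mathcal B_2|=\chi(D).
\end{equation}

We now compute in $A$. For $c,d<m$, the relations~(\ref{linear}) give
\begin{equation}\label{star}
x_{cm}=\sum_{a<m,\ a\neq c}x_{ac}\qquad\text{and}\qquad y_{dm}=\sum_{b<m,\ b\neq d}y_{bd}.
\end{equation}
The edges $[c,m]$ and $[d,m]$ meet, so $x_{cm}y_{dm}=0$. Expanding this product and using~(\ref{meet}), we get for distinct $c,d<m$
\begin{equation}\label{key}
\sum_{a,b}x_{ac}y_{bd}=0,
\end{equation}
where the sum runs over the $a,b<m$ for which $a,b,c,d$ are distinct. Up to sign, the terms of~(\ref{key}) are exactly the monomials that have $c$ among their $x$-indices and $d$ among their $y$-indices, each occurring once. Let $S_{cd}$ be what remains of the sum in~(\ref{key}) after deleting the exceptional terms. It is an explicit signed sum of members of $\mathcal B_2$.

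\begin{proposition}\label{span}
The $R$-module $A$ is spanned by $1$, $\mathcal B_1$ and $\mathcal B_2$. The exceptional monomials are expressed in terms of $\mathcal B_2$ by the last column of the following table, in which $c,d<m$ are distinct.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{pair} & \text{exceptional part of (\ref{key})} & \text{resulting formula}\\ \hline
(c,1),\ c\geq4 & -x_{2c}y_{13} & x_{2c}y_{13}=S_{c1}\\
(3,1) & -x_{23}y_{14} & x_{23}y_{14}=S_{31}\\
(2,4) & x_{12}y_{34}-x_{23}y_{14} & x_{12}y_{34}=-S_{24}+S_{31}\\
(2,d),\ d\geq5 & x_{12}y_{3d} & x_{12}y_{3d}=-S_{2d}\\
(c,3),\ c\geq4 & x_{1c}y_{23}+x_{2c}y_{13} & x_{1c}y_{23}=-S_{c3}-S_{c1}\\
(3,4) & x_{13}y_{24}+x_{23}y_{14} & x_{13}y_{24}=-S_{34}-S_{31}\\
\text{other }(c,d),\ c,d\geq3 & x_{1c}y_{2d} & x_{1c}y_{2d}=-S_{cd}
\end{array}
\]
\end{proposition}

\begin{proof}
The middle column lists the members of~(\ref{exceptional}) that have the first entry of the pair as an $x$-index and the second entry as a $y$-index. The signs come from $x_{ji}=-x_{ij}$ and $y_{ji}=-y_{ij}$. By~(\ref{key}), the middle entry for a pair $(c,d)$ equals $-S_{cd}$. This gives the last column, once the first two rows are substituted into the others. Every exceptional monomial appears there on a left-hand side.

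By~(\ref{linear}) and~(\ref{star}), $\mathcal B_1$ spans $A$ in degree one. By~(\ref{same}) and~(\ref{meet}), $A$ vanishes above degree two and is spanned in degree two by the monomials, hence by $\mathcal B_2$.
\end{proof}

\subsection{Cohomology ring}

\begin{theorem}\label{ring}
For $m\geq5$ and any commutative unital ring $R$, the map
\[
\varphi\colon A\to H^*(\Conf(K_m,2);R)
\]
is an isomorphism of graded $R$-algebras. The cohomology is $R$-free, with bases $\{1\}$, $\mathcal B_1$ and $\mathcal B_2$ in degrees $0$, $1$ and $2$, and it vanishes in higher degrees.
\end{theorem}

This gives the whole multiplication table. A product of two members of $\mathcal B_1$ either vanishes by~(\ref{same}) or~(\ref{meet}), or is a monomial up to sign. A monomial either is a basis element, or is expanded in Proposition~\ref{span}.

\begin{proof}
Take first $R=\mathbb Z$, and let $r_k$ be the rank of $H^k(D)$. As $\varphi$ is onto in degree two, Proposition~\ref{span} shows that $\mathcal B_2$ generates $H^2(D)$. So $r_2\leq|\mathcal B_2|$.

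For $i<j<m$, let the first point run around the triangle $i\to j\to m\to i$ while the second one rests at a fourth vertex. On this loop in $D$, the class $x_{ij}$ has value $1$ and all other members of $\mathcal B_1$ have value $0$. Exchanging the two points gives such a loop for $y_{ij}$. Hence $\mathcal B_1$ is a basis of a direct summand of $H^1(D)$, and $r_1\geq|\mathcal B_1|$.

Since $D$ is connected and 2-dimensional,~(\ref{count}) yields
\[
\chi(D)=1-r_1+r_2\leq1-|\mathcal B_1|+|\mathcal B_2|=\chi(D).
\]
Therefore $r_1=|\mathcal B_1|$ and $r_2=|\mathcal B_2|$. The group $H^1(D)=\operatorname{Hom}(H_1(D),\mathbb Z)$ is torsion-free, so a direct summand of full rank is the whole group. The surjection $\mathbb Z^{\mathcal B_2}\to H^2(D)$ has a kernel of rank zero, so it is an isomorphism. Thus $1$, $\mathcal B_1$ and $\mathcal B_2$ form a basis of $H^*(D;\mathbb Z)$.

The universal coefficient theorem for the finite complex $D$ now gives $H^*(D;R)=H^*(D;\mathbb Z)\otimes R$, so the same classes form a basis for every $R$. Finally, $\varphi$ carries a spanning family of $A$ to a basis, and so it is an isomorphism.
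\end{proof}

\begin{example}
For $m=5$, the only member of $\mathcal B_2$ is $g=x_{34}y_{12}$. We have $S_{31}=g$, $S_{41}=-g$ and $S_{24}=S_{34}=S_{43}=0$. The table then says that
\[
x_{ac}y_{bd}=\sgn(a,c,b,d)\,g
\]
for each permutation $(a,c,b,d)$ of $(1,2,3,4)$. This is the cup product form of a closed orientable surface of genus six, in agreement with~\cite{Ab}.
\end{example}

\begin{corollary}\label{nonzero}
Let $m\geq5$ and $R\neq0$. For any two edges $[a,c]$ and $[b,d]$ of $K_m$, the product $x_{ac}y_{bd}$ is nonzero if and only if the edges are disjoint.
\end{corollary}

\begin{proof}
One direction is~(\ref{meet}). For the other, permutations of the vertices act on $H^*(D)$ by algebra automorphisms that permute the indices of the edge classes. If the edges are disjoint, one of these automorphisms takes $x_{ac}y_{bd}$ to the basis element $x_{34}y_{12}$.
\end{proof}

\begin{remark}
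The critical 2-face $\left[\begin{smallmatrix}a&a&c\\ b&d&d\end{smallmatrix}\right]$ of~\cite{GG} is one half of the square $[a,c]\times[b,d]$, so its dual represents $\pm x_{ac}y_{bd}$. Under this correspondence, $\mathcal B_2$ is the basis in~\cite[Corollary~4.10]{GG}, and our table takes the place of the congruences $(E_1)$--$(E_6)$ there.\footnote{Numbering of results in~\cite{GG} refers to the arXiv version of July 2022.} The vanishing pattern in~\cite[Corollary~4.15]{GG} is also visible. Exchanging the vertices $m-1$ and $m$ turns $\mathcal B_1$ into a basis made of the three families
\[
\{x_{ac}\}_{a<c<m-1},\qquad\{y_{bd}\}_{b<d<m-1},\qquad\{x_{im},y_{im}\}_{i<m-1}.
\]
By~(\ref{same}) and~(\ref{meet}), all products within any one of these families vanish.
\end{remark}

\section{Topological complexity}\label{TCsec}

Let $s\geq2$, and let $X$ have the homotopy type of a finite connected CW complex. The $s$-th topological complexity $\TC_s(X)$ is the least $k$ such that $X^s$ has a cover by $k+1$ open sets, over each of which the evaluation of paths at $s$ equally spaced times, $X^{[0,1]}\to X^s$, has a continuous section. A \emph{zero divisor} is a class in $H^*(X^s;\mathbb Q)=H^*(X;\mathbb Q)^{\otimes s}$ that restricts to zero on the diagonal. Write $\zcl_s(X)$ for the greatest length of a nonzero product of zero divisors, and $\hdim(X)$ for the least dimension of a CW complex homotopy equivalent to $X$.

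\begin{proposition}[{\cite[Theorem~3.9]{BGRT}}]\label{bounds}
For $X$ and $s$ as above, $\zcl_s(X)\leq\TC_s(X)\leq s\cdot\hdim(X)$.
\end{proposition}

Knudsen~\cite{Kn1}, settling a conjecture of Farber, showed that the upper bound is attained by the ordered configuration spaces of a connected graph with at least two essential vertices, provided there are at least twice as many points as essential vertices. Two points on $K_m$ lie outside that range.

\begin{theorem}[{\cite[Theorem~5.2]{GG}}]\label{TCthm}
For $m\geq4$ and $s\geq2$,
\[
\TC_s(\Conf(K_m,2))=s\cdot\hdim(\Conf(K_m,2))=\begin{cases}s,&\text{if }m=4;\\ 2s,&\text{if }m\geq5.\end{cases}
\]
\end{theorem}

For $m\geq6$, one could also apply the criterion on pairs of tori in~\cite[Proposition~2.2]{Kn2}, using two disjoint triangles. The argument below treats all $m\geq5$ together. It uses the same four classes as~\cite{GG}, but with rational rather than mod~2 coefficients, so that no expansion in a basis is needed.

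\begin{proof}
We work with $X=D$ and $R=\mathbb Q$. For $u\in H^1(D)$, let $u_{(i)}$ be its pullback under the $i$-th projection of $D^s$, and consider the zero divisors $\bar u_i=u_{(1)}-u_{(i)}$, $2\leq i\leq s$.

Let $m=4$. By Corollary~\ref{four}, $\hdim(D)=1$, and there are linearly independent $u,v\in H^1(D)$. As $H^2(D)=0$,
\[
\bar v_2\,\bar u_2\,\bar u_3\cdots\bar u_s=\pm(u\otimes v-v\otimes u)\otimes u^{\otimes(s-2)}\neq0.
\]
So $\zcl_s(D)\geq s$, and Proposition~\ref{bounds} gives the result.

Let $m\geq5$, and take $u=x_{34}$, $v=y_{12}$, $w=x_{13}$ and $z=y_{24}$. By Corollary~\ref{nonzero}, $p=uv$ and $q=wz$ are nonzero, whereas $uw=uz=vw=vz=0$ by~(\ref{same}) and~(\ref{meet}). Since $H^*(D)$ vanishes above degree two,
\[
\bar u_2\,\bar v_2\,\bar w_2\,\bar z_2=p_{(1)}q_{(2)}+q_{(1)}p_{(2)}.
\]
Both terms already have top degree in the first tensor factor. Hence
\[
\bar u_2\,\bar v_2\,\bar w_2\,\bar z_2\prod_{i=3}^s\bar u_i\bar v_i=(p\otimes q+q\otimes p)\otimes p^{\otimes(s-2)}.
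\]
Choose a linear form $f$ on $H^2(D)$ with $f(p)\neq0\neq f(q)$. Then $f^{\otimes s}$ takes the value $2f(p)^{s-1}f(q)\neq0$ on this product of $2s$ zero divisors. Therefore
\[
2s\leq\zcl_s(D)\leq\TC_s(D)\leq s\cdot\hdim(D)\leq2s.\qedhere
\]
\end{proof}

\appendix
\section{The algorithmic gradient field}

Consider a finite simplicial complex with linearly ordered vertices. A \emph{candidate} is a pair of faces $(\alpha,\beta)$ with $\beta=\alpha\sqcup\{v\}$. Its \emph{level} is $\dim\alpha$, its \emph{label} is $v$, and its \emph{position} is the place of $v$ among the vertices of $\beta$. The two algorithms in~\cite[Section~3]{GG} scan all candidates, and accept one when neither of its faces has been matched yet. Algorithm $\mathcal A$ scans by decreasing level, then decreasing position, then decreasing label. Algorithm $\overline{\mathcal A}$ scans by decreasing level and then decreasing label. Ties are broken lexicographically. The acyclicity argument below is the usual one for iterated element matchings (compare~\cite[Chapter~4]{Jo}).

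\begin{proposition}[{\cite[Section~3]{GG}}]
The two algorithms produce the same matching, and it is maximal and acyclic.
\end{proposition}

\begin{proof}
A candidate is accepted exactly when no earlier candidate sharing a face with it is accepted. This gives maximality. Two distinct candidates of the same level that share a face have different labels, and the one with the larger label has a position at least as large. So the two scans order any two candidates with a common face in the same way. By induction along either scan, they accept the same candidates.

Suppose there is a closed path $\alpha_0\subset\beta_0\supset\alpha_1\subset\beta_1\supset\cdots\supset\alpha_k=\alpha_0$, with $k\geq1$, in which each $(\alpha_i,\beta_i)$ is accepted and each $(\alpha_{i+1},\beta_i)$ is a rejected candidate. Let $v$ be the largest vertex added or removed along it. As the path is closed, $v$ is removed at some step $\beta_i\supset\alpha_{i+1}$. The accepted candidates containing $\beta_i$ and $\alpha_{i+1}$ then have labels different from $v$, hence smaller. So both faces were unmatched when $\overline{\mathcal A}$ examined $(\alpha_{i+1},\beta_i)$, a contradiction.
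\end{proof}

\end{document}
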